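\documentclass[11pt]{article}

\usepackage[letterpaper, hmargin=1in, top=1in, bottom=1.1in, footskip=0.6in]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\titlespacing{\subsection}{0pt}{2ex plus .1ex minus .2ex}{.8em}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\b}[1]{\boldsymbol{\mathrm{#1}}}
\newcommand{\bb}{\mathbb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\deq}{\mathrel{\mathop:}=}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\qq}[1]{[\![{#1}]\!]}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{\bf \Large A short proof of eigenvector delocalization for the SYK model}
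\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He recently proved that the eigenvectors of the Sachdev--Ye--Kitaev model with $N$ Majorana fermions are completely delocalized in every deterministic direction, for each even interaction order $2\leq q\leq N-2$. We give a shorter proof, with the same constants and in a non-asymptotic form. It averages the test direction over one fermion at a time, and controls each step by a single reflection with random signs.
\end{abstract}

\section{Introduction}

Fix even integers $N$ and $q$ with $2\leq q\leq N-2$, and write $L\deq 2^{N/2}$ and $\qq{N}\deq\{1,\dots,N\}$. Let $\psi_1,\dots,\psi_N\in\bb C^{L\times L}$ be any deterministic Hermitian matrices with
\begin{equation}\label{car}
\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}I\,.
\end{equation}
For $B\subset\qq{N}$, let $\psi_B$ be the product of the $\psi_i$, $i\in B$, in increasing order, with $\psi_\emptyset\deq I$. The Sachdev--Ye--Kitaev (SYK) model \cite{SY93,K15} is the random Hermitian matrix
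\[
H=\sum_{A\subset\qq{N},\,|A|=q}J_A\Psi_A\,,\qquad \Psi_A\deq\ii^{q/2}\psi_A\,,
\]
with i.i.d.\ real standard Gaussian couplings $J_A$. For rigorous results on its eigenvalues, see \cite{FTW19,BKM26,H26a} and their references.

Our subject is the eigenvectors of $H$, which were studied in the physics literature in \cite{SV17,HM19}. For fixed $q\geq4$, Benigni and Cipolloni \cite{BC26} bounded the overlap of a bulk eigenvector with a deterministic direction by a negative power of $\log L$. They also remarked that rotation invariance gives a much stronger bound in the occupation basis. He \cite[Theorem 1.1]{H26b} then reached the scale $L^{-1/2+o(1)}$ for all eigenvectors, all directions and all $q$. Nanda and Wang \cite[Appendix D]{NW26} have since used a similar strategy to study the entanglement of the eigenvectors.

We give a short, self-contained proof of He's theorem, which is \eqref{he} below. Throughout, $\lambda$ ranges over the distinct eigenvalues of $H$, and $P_\lambda$ is the orthogonal projection onto the corresponding eigenspace.

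\begin{theorem}\label{main}
For every deterministic unit vector $\b w\in\bb C^L$ and every $t>0$,
\begin{equation}\label{tail}
\bb P\Big(\max_\lambda|P_\lambda\b w|\geq L^{-1/2}\e^{\sqrt N+t}\Big)\leq L\exp\Big(-\frac{4t^2}{\log N}\Big)\,.
\end{equation}
In particular, for any choice of unit eigenvectors $(\b u_\alpha)_{\alpha=1}^L$ of $H$ and any fixed $c>0$,
\begin{equation}\label{he}
\bb P\Big(\max_\alpha|\langle\b u_\alpha,\b w\rangle|\geq L^{-1/2}\e^{c\sqrt{N\log N}}\Big)\leq\exp\Big(-\Big(4c^2-\frac{\log2}{2}+o(1)\Big)N\Big)
\end{equation}
as $N\to\infty$, uniformly in $q$ and $\b w$.
\end{theorem}

The idea is to deform the test direction into the identity matrix. Starting from $W_0=\b w\b w^*$, the averages $W_j=\frac12(W_{j-1}+\psi_jW_{j-1}\psi_j)$ reach $W_N=I/L$, for which delocalization is only a statement about eigenvalue multiplicities. A single reflection that preserves the law of $H$ turns $W_j$ into $W_{j+1}$ plus a term linear in $j$ random signs. It follows that the $k$-th moment of the overlaps with $W_j$ is at most $\e^{k^2/(2j)}$ times that for $W_{j+1}$. The exponent in \eqref{tail} then comes from summing $1/j$ between $\sqrt N$ and $N$.

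Three ingredients are taken from \cite{H26b}, and are reproved here: the invariance of $H$ (Lemma \ref{invariance}), the multiplicity bound (Lemma \ref{multiplicity}), and the use of positivity to bound the slope of an affine function on a sphere. Removing one dimension at a time by a reflection is also the method of \cite{BHNY08} for characteristic polynomials, and induction on the generators of a Clifford algebra is familiar from \cite{CL93}. What is new is the comparison of $W_j$ with $W_{j+1}$ in Lemma \ref{step}. It replaces the main part of \cite{H26b}, namely the recursive construction of a random spin rotation $U_m$ and the moment bound for $\tr(AU_m)$, proved for all matrices $A$ by induction on the dimension. As a result we need no explicit representation of the fermions, no block matrix computations, no spherical integrals, and no coupling of eigenbases.

\section{Averaging over Majorana fermions}

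We begin with two standard consequences of \eqref{car}. If $B\neq\emptyset$, then $\psi_B$ anticommutes with some $\psi_i$: take $i\in B$ if $|B|$ is even, and $i\notin B$ if $|B|$ is odd. Hence $\tr\psi_B=0$, and so
\begin{equation}\label{orth}
\tr(\psi_B^*\psi_C)=L\delta_{BC}\qquad\text{for all }B,C\subset\qq{N}\,.
\end{equation}
The $2^N=L^2$ matrices $\psi_B$ therefore span $\bb C^{L\times L}$, and a matrix that commutes with every $\psi_i$ is a multiple of $I$.

\subsection{Reflection invariance}
For $\b a\in\bb R^j$ with $j\leq N$, write $\psi(\b a)\deq\sum_{i\leq j}a_i\psi_i$. This matrix is Hermitian, and $\psi(\b a)^2=|\b a|^2I$. If $|\b a|=1$, we call it a \emph{reflection}.

\begin{lemma}\label{invariance}
For every deterministic reflection $R=\psi(\b a)$, we have $RHR\overset{d}{=}H$.
\end{lemma}

\begin{proof}
Let $|A|=q$. As $q$ is even, $\psi_i\Psi_A=\epsilon_i\Psi_A\psi_i$, with $\epsilon_i=-1$ for $i\in A$ and $\epsilon_i=1$ otherwise. Thus
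\[
R\Psi_AR=\sum_i\epsilon_ia_i^2\,\Psi_A+\sum_{i<j}(\epsilon_i-\epsilon_j)a_ia_j\,\Psi_A\psi_i\psi_j\,.
\]
When $\epsilon_i\neq\epsilon_j$, the set $A'=A\triangle\{i,j\}$ has $q$ elements and $\Psi_A\psi_i\psi_j=\pm\Psi_{A'}$. So $X\mapsto RXR$ maps the real span of the $\Psi_A$ to itself, and it is an isometry for the inner product $L^{-1}\tr(XY)$. By \eqref{orth}, $H$ is a standard Gaussian vector in this Euclidean space, and the claim follows.
\end{proof}

Fix a real number $k>0$. For deterministic positive semidefinite $W\in\bb C^{L\times L}$, define
\[
F(W)\deq\bb E\sum_\lambda\big(\tr P_\lambda W\big)^k\,.
\]
The spectral projections of $RHR$ are $RP_\lambda R$, so Lemma \ref{invariance} gives
\begin{equation}\label{Finv}
F(W)=F(RWR)\qquad\text{for every reflection }R\,.
\end{equation}

\subsection{A chain of averages and the one-step bound}
Given a deterministic unit vector $\b w\in\bb C^L$, set
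\[
W_0\deq\b w\b w^*\,,\qquad W_j\deq\tfrac12\big(W_{j-1}+\psi_jW_{j-1}\psi_j\big)\quad\text{for }j\in\qq{N}\,.
\]
Each $W_j$ is positive semidefinite with trace one, and $W_{j-1}\leq2W_j$. Moreover, \emph{$W_j$ commutes with $\psi_1,\dots,\psi_j$}. Indeed, $\psi_jW_j\psi_j=W_j$ by definition. For $i<j$, the matrix $\psi_i$ commutes with $W_{j-1}$ by induction and anticommutes with $\psi_j$, so it commutes with both terms of $W_j$. In particular,
\begin{equation}\label{WN}
W_N=I/L\,.
\end{equation}

\begin{lemma}\label{step}
For $1\leq j\leq N-1$, we have $F(W_j)\leq\e^{k^2/(2j)}F(W_{j+1})$.
\end{lemma}

\begin{proof}
For a unit vector $\b x\in\bb R^j$, consider the reflection $R_{\b x}\deq(\psi(\b x)+\psi_{j+1})/\sqrt2$. Since $W_j$ commutes with $\psi(\b x)$, we have $\psi(\b x)W_j\psi(\b x)=W_j$, and therefore
\[
R_{\b x}W_jR_{\b x}=W_{j+1}+\tfrac12\big(\psi(\b x)W_j\psi_{j+1}+\psi_{j+1}W_j\psi(\b x)\big)\,.
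\]
For any orthogonal projection $P$, this gives
\[
0\leq\tr PR_{\b x}W_jR_{\b x}=\mu+\b b\cdot\b x\,,\qquad\text{where}\quad\mu\deq\tr PW_{j+1}\,,\quad b_i\deq\re\tr P\psi_iW_j\psi_{j+1}\,.
\]
As this holds for all unit vectors $\b x\in\bb R^j$, we must have $|\b b|\leq\mu$.

Now let $\bb E_{\b x}$ denote the average over $\b x\in\{\pm j^{-1/2}\}^j$. If $\mu>0$, the inequalities $1+y\leq\e^y$ and $\cosh y\leq\e^{y^2/2}$ yield
\[
\bb E_{\b x}(\mu+\b b\cdot\b x)^k\leq\mu^k\,\bb E_{\b x}\e^{k\b b\cdot\b x/\mu}=\mu^k\prod_{i=1}^j\cosh\Big(\frac{kb_i}{\mu\sqrt j}\Big)\leq\e^{k^2/(2j)}\mu^k\,.
\]
If $\mu=0$, then $\b b=0$ and the resulting bound is trivial. Take $P=P_\lambda$, sum over $\lambda$, and take the expectation over $H$. Together with \eqref{Finv}, we obtain
\[
F(W_j)=\bb E_{\b x}F(R_{\b x}W_jR_{\b x})\leq\e^{k^2/(2j)}F(W_{j+1})\,.\qedhere
\]
\end{proof}

\section{Proof of the main result}

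By \eqref{WN}, the last term $F(W_N)$ of the chain depends only on the multiplicities of $H$. We bound these with the commuting Hamiltonians used in \cite[Lemma 3.1]{H26b}.

\begin{lemma}\label{multiplicity}
Almost surely, $\tr P_\lambda\leq2$ for all $\lambda$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic polynomial of $H$. Then
\[
\det\big(p'(H)^2+p''(H)^2\big)=\prod_\lambda\big(p'(\lambda)^2+p''(\lambda)^2\big)^{\tr P_\lambda}
\]
is a polynomial in $(J_A)$, which vanishes exactly when some eigenvalue has multiplicity at least three. A nonzero polynomial is nonzero almost everywhere, so it suffices to find one choice of $(J_A)$ for which all multiplicities are at most two.

Put $m\deq N/2$. The matrices $\Gamma_i\deq\ii\psi_{2i-1}\psi_{2i}$, $i\in\qq{m}$, are commuting Hermitian involutions. By \eqref{orth}, their joint eigenspace with eigenvalues $\b z\in\{\pm1\}^m$ has dimension $\tr\prod_i\frac12(I+z_i\Gamma_i)=2^{-m}L=1$. For $S\subset\qq{m}$ with $|S|=q/2$, the product $\prod_{i\in S}\Gamma_i$ is one of the $\Psi_A$. Choose real numbers $g_S$ that are linearly independent over $\bb Q$, and consider the realization $\sum_Sg_S\prod_{i\in S}\Gamma_i$ of $H$. Its eigenvalues are $\sum_Sg_S\prod_{i\in S}z_i$, one for each $\b z$.

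If $\b z$ and $\b z'$ give the same eigenvalue, then $\prod_{i\in S}z_i=\prod_{i\in S}z_i'$ for every such $S$. Since $1\leq q/2\leq m-1$, every pair $\{i,j\}$ is the symmetric difference of two such sets. Hence $z_iz_j=z_i'z_j'$ for all $i,j$, which means that $\b z'=\pm\b z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\deq\lceil\sqrt N\rceil+1$. Since $N\geq4$, we have
\[
n\leq N\,,\qquad 2^{n+1}\leq\e^{2\sqrt N}\,,\qquad\sum_{j=n}^{N-1}\frac1j\leq\log\frac{N-1}{n-1}\leq\frac12\log N\,.
\]
We use $W_0\leq2^nW_n$ for the first $n$ steps of the chain, and Lemma \ref{step} for the remaining ones. By \eqref{WN} and Lemma \ref{multiplicity}, $F(W_N)\leq L(2/L)^k$. Thus, for every $k>0$,
\[
\bb E\sum_\lambda|P_\lambda\b w|^{2k}=F(W_0)\leq2^{nk}F(W_n)\leq2^{nk}N^{k^2/4}F(W_N)\leq L\big(L^{-1}\e^{2\sqrt N}\big)^kN^{k^2/4}\,.
\]
By Markov's inequality, the left-hand side of \eqref{tail} is at most $L\exp(\frac14k^2\log N-2kt)$. Choosing $k=4t/\log N$ proves \eqref{tail}.

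Finally, a unit eigenvector $\b u$ with eigenvalue $\lambda$ satisfies $|\langle\b u,\b w\rangle|\leq|P_\lambda\b w|$. Once $c^2\log N>1$, we may apply \eqref{tail} with $t=c\sqrt{N\log N}-\sqrt N$. This bounds the left-hand side of \eqref{he} by
\[
\exp\Big(-\Big(4\big(c-(\log N)^{-1/2}\big)^2-\frac{\log2}{2}\Big)N\Big)\,,
\]
and \eqref{he} follows.
\end{proof}

\end{document}
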